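\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\la}{\lambda}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\sh}{sh}

\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Base change via the Glauberman correspondence]
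{Base change for algebra groups via the Glauberman correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$. The letters $k\subseteq k'\subseteq k''$ will stand for
finite subfields of an algebraic closure of $\bF_p$, and $\Fr_q$ for the
automorphism $x\mapsto x^q$. Representations are complex and finite
dimensional, and $\widehat{\Gamma}$ is the set of irreducible
representations of a finite group $\Gamma$, up to isomorphism. A
representation \emph{lies over} an irreducible representation $\psi$ of a
subgroup if its restriction contains $\psi$.

\medbreak

Let $A$ be a finite dimensional nilpotent associative $k$-algebra and
$G=1+A$ its \emph{algebra group}. Primes indicate extension of scalars:
$A'=k'\otimes_kA$, $G'=1+A'$, and so on. A system of \emph{base change maps}
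is a family of maps
\[
T_k^{k'}:\Gh\longrightarrow\bigl(\widehat{G'}\bigr)^{\Gal(k'/k)}
\]
that satisfy $T_k^{k''}=T_{k'}^{k''}\circ T_k^{k'}$ and commute with $\Fr_q$
whenever $A=k\otimes_{\bF_q}A_0$ for an $\bF_q$-algebra $A_0$. This note
gives a short proof of the following result of Boyarchenko \cite{B1}.

\begin{thmnn}
Finite algebra groups admit a canonical system of injective base change maps.
\end{thmnn}

The idea is to realize $G'$ as the fixed subgroup of a coprime action. Put
$n=[k':k]$. If $p\nmid n$, then $\Gal(k'/k)$ acts coprimely on $G'$, and the
Glauberman correspondence matches $\Gh$ with the Galois invariant part of
$\widehat{G'}$. This is classical (see \cite{Co} for a recent use with
reductive groups), but it gives nothing when $p\mid n$. The order of
$k'^\times$, however, is always prime to $p$, and $G'$ is the centralizer of
the torus $k'^\times\subseteq GL_n(k)$ in the $p$-group $G_n=1+M_n(A)$. We
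define $T_k^{k'}$ as a composite
\[
\Gh\ \hookrightarrow\ \bigl(\widehat{G_n}\bigr)^{GL_n(k)}\ \subseteq\
\bigl(\widehat{G_n}\bigr)^{k'^\times}\ \xrightarrow{\ \sim\ }\ \widehat{G'}.
\]
The first arrow sends $\rho$ to the representation with ``highest weight''
$\rho\boxtimes\dots\boxtimes\rho$, and the last is the Glauberman
correspondence. Irreducibility and injectivity are thus built into the
definition. The essential point is that the first arrow produces
$GL_n(k)$-invariant representations, and this comes from one identity between
$2\times2$ matrices. The proof of the theorem ends with Section \ref{s:base}.
Section \ref{s:further} recovers the additional properties listed in
\cite[Theorem 6.1]{B1}.

\medbreak

The proof in \cite{B1} treats three classes of representations in turn:
one-dimensional, strongly Heisenberg, and general. It uses the theorems of
Halasi \cite{H} on commutators and invariant characters, the transfer and the
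relative exact sequence for $K_1$, Lang's theorem, and a simultaneous
induction on eight assertions. Base change maps can also be read off from the
later geometric parametrization of the characters of easy unipotent groups
\cite{B2}, which rests on the theory of character sheaves. The related
operation of Shintani descent is studied for unipotent groups in \cite{De},
and for supercharacters of algebra groups in \cite{ABD}. Our proof uses no
previous result about algebra groups. Besides elementary character theory it
needs only the Glauberman correspondence for cyclic groups, as found in the
textbook \cite{I1}.

\subsection*{Acknowledgements}
Several ideas are borrowed. Lemmas \ref{l:weight} and \ref{l:stages} are known
for groups with an Iwahori decomposition; see Dat \cite{Da}, Crisp
\cite[\S1]{Cr} and Crisp--Meir--Onn \cite{CMO}. The computation in
\S\ref{ss:invariance} is modelled on the usual rank one computation with
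intertwining operators, and \eqref{e:whitehead} is a variant of Whitehead's
lemma. The Glauberman correspondence for the conjugation action of the roots
of unity of a field extension appears in the work of Bushnell and Henniart on
$p$-adic groups \cite{BH}. What appears to be new is Proposition
\ref{p:invariance} and the construction of base change from it.

\section{Highest weight representations}\label{s:weights}

\subsection{Definition and basic properties}
Let $D$, $B^+$ and $B^-$ be the subgroups of diagonal, upper triangular and
lower triangular matrices in $G_n=1+M_n(A)$, and let $U^\pm\subseteq B^\pm$ be
the unitriangular subgroups. Thus $D=G\times\dots\times G$. Since elements of
$1+A$ are invertible, Gaussian elimination gives $G_n=U^-DU^+$. For
$\tau\in\widehat{D}$, let $\tau^\pm$ be the inflation of $\tau$ to $B^\pm$.

\begin{lem}\label{l:weight}
Let $\tau\in\widehat{D}$.
\begin{enumerate}[(1)]
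\item There is a unique $L(\tau)\in\widehat{G_n}$ lying over both $\tau^+$ and
$\tau^-$. It contains each of them with multiplicity one, and the map
$\tau\mapsto L(\tau)$ is injective.
\item A representation $W$ of $G_n$ contains $L(\tau)$ if and only if there
are a $B^+$-map $\iota:\tau^+\to W$ and a $B^-$-map $\pi:W\to\tau^-$ with
$\pi\iota=\id$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $B^-B^+=G_n$ and $B^-\cap B^+=D$. For $\tau,\eta\in\widehat{D}$,
Frobenius reciprocity and Mackey's formula therefore give
\[
\sum_{\theta\in\widehat{G_n}}\langle\theta|_{B^+},\tau^+\rangle\,
\langle\theta|_{B^-},\eta^-\rangle
=\bigl\langle\Ind_{B^+}^{G_n}\tau^+,\Ind_{B^-}^{G_n}\eta^-\bigr\rangle
=\langle\tau,\eta\rangle,
\]
which proves (1). For (2), first let $W=L(\tau)$ and take nonzero $\iota$ and
$\pi$. The $U^-$-translates of the image of $\iota$ span $W$, so
$\pi\iota\neq0$. By Schur's lemma we can rescale to get $\pi\iota=\id$.
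Conversely, given $W$, $\iota$ and $\pi$, decompose $W$ into irreducible
summands, with projectors $e_i$. Some $\pi e_i\iota$ is nonzero, and the
corresponding summand lies over $\tau^+$ and $\tau^-$.
\end{proof}

We obtain an injective map
\[
S_n:\Gh\longrightarrow\widehat{G_n},\qquad S_n(\rho)=L(\rho^{\boxtimes n}).
\]

\begin{lem}\label{l:stages}
If $n=n_1+\dots+n_r$, then $S_n(\rho)$ is the unique irreducible
representation of $G_n$ that lies over the inflations of
$S_{n_1}(\rho)\boxtimes\dots\boxtimes S_{n_r}(\rho)$ to both block triangular
subgroups. In particular, $S_{mn}(\rho)=S_m(S_n(\rho))$ under the
identification $G_{mn}=(G_n)_m$.
\end{lem}

\begin{proof}
The two block triangular subgroups have product $G_n$ and intersection
$\prod G_{n_i}$. By the computation above, exactly one irreducible
representation lies over both inflations. It then lies over
$(\rho^{\boxtimes n})^+$ and $(\rho^{\boxtimes n})^-$, so it is $S_n(\rho)$.
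\end{proof}

The group $GL_n(k)$ acts on $G_n$ by conjugation. Everything that follows
depends on the next statement.

\begin{prop}\label{p:invariance}
For every $\rho\in\Gh$, the class of $S_n(\rho)$ is fixed by $GL_n(k)$.
\end{prop}

\subsection{Proof of Proposition \ref{p:invariance}}\label{ss:invariance}
The case $n=1$ is trivial. For $n\geq2$, the group $GL_n(k)$ is generated by
the $n-1$ copies of $GL_2(k)$ along the diagonal. Lemma \ref{l:stages}, with
one block of size $2$ and the others of size $1$, thus reduces us to $n=2$.

Put $\tau=\rho\boxtimes\rho$ and $\theta=L(\tau)$, and choose $\iota,\pi$ as
in Lemma \ref{l:weight}(2). Monomial matrices preserve or interchange the
pairs $(B^+,\tau^+)$ and $(B^-,\tau^-)$, so they fix $\theta$. Together with
$\gamma=\smat{1}{0}{1}{1}$ they generate $GL_2(k)$. It remains to show that
the representation $\theta_1(x)=\theta(\gamma x\gamma^{-1})$ lies over
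$\tau^-$ and $\tau^+$.

Conjugation by $\gamma$ preserves $B^-$ and the diagonal entries of its
elements. Hence $\pi$ is also a $B^-$-map $\theta_1\to\tau^-$, and $\theta_1$
lies over $\tau^-$. Next, for $a\in A$ and $g=1-a\in G$, we have
\begin{equation}\label{e:whitehead}
\begin{split}
\gamma\mat{1}{a}{0}{1}\gamma^{-1}&=\mat{1-a}{a}{-a}{1+a}\\
&=\mat{1}{0}{-ag^{-1}}{1}\mat{g}{0}{0}{g^{-1}}\mat{1}{g^{-1}a}{0}{1}.
\end{split}
\end{equation}
Let $e=\abs{U^+}^{-1}\sum_{u\in U^+}\theta_1(u)$ be the projector onto the
$U^+$-invariants of $\theta_1$. The two outer factors in \eqref{e:whitehead}
are absorbed by $\pi$ and $\iota$, so
\[
\tr(\pi e\iota)=\frac1{\abs{G}}\sum_{g\in G}\tr\rho(g)\,\tr\rho(g^{-1})=1.
\]
Thus $\pi$ restricts to a nonzero $D$-map from the $U^+$-invariants of
$\theta_1$ to $\tau$. These invariants therefore contain $\tau$, which means
that $\theta_1$ lies over $\tau^+$. \qed

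\section{The Glauberman correspondence}\label{s:glauberman}

\subsection{Recollections}
Let a cyclic group $C$ of order prime to $p$ act on a finite $p$-group $P$,
with fixed subgroup $P^C$. We use the following form of Glauberman's theorem
\cite{G}. See \cite[Chapter 13]{I1}, in particular Theorems 13.1, 13.6 and
13.29; parts (1) and (2) are also summarized in \cite[\S5.1]{BH}.

\begin{thm}[Glauberman]\label{t:glauberman}
There is a bijection $\theta\mapsto\theta_C$ from $(\widehat{P})^C$ onto
$\widehat{P^C}$, depending only on the image of $C$ in $\Aut(P)$, with the
following properties.
\begin{enumerate}[(1)]
\item There are an extension $\ti\theta$ of $\theta$ to $P\rtimes C$ and a
sign $\varepsilon$ such that $\tr\ti\theta(xs)=\varepsilon\tr\theta_C(x)$ for
all $x\in P^C$ and all generators $s$ of $C$.
\item For a subgroup $C_0\subseteq C$, we have $\theta_C=(\theta_{C_0})_C$.
\item If $Q$ is a $C$-stable normal subgroup of $P$ and $\theta$ lies over
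$\xi\in(\widehat{Q})^C$, then $\theta_C$ lies over $\xi_C$.
\end{enumerate}
\end{thm}

Part (3) is needed only in Section \ref{s:further}. Two extensions of $\theta$
differ by a character of $C$, so for \emph{any} extension the function
$x\mapsto\tr\ti\theta(xs)$ on $P^C$ is a nonzero multiple of the character of
$\theta_C$. Consequently the correspondence commutes with isomorphisms of
pairs $(P,C)$, with external tensor products, and with inflation.

\subsection{Multiplicity one}
The following consequence of (1) lets us follow highest weights through the
correspondence.

\begin{lem}\label{l:one}
Let $Q\subseteq P$ be any $C$-stable subgroup. If $\theta\in(\widehat{P})^C$
contains $\xi\in(\widehat{Q})^C$ with multiplicity one, then $\theta_C$ lies
over $\xi_C$.
\end{lem}

\begin{proof}
Let $s$ generate $C$, and consider the map $Q\times Q^C\to Qs$ given by
$(y,x)\mapsto yxsy^{-1}$. The prime-to-$p$ part of $yxsy^{-1}$ is $ysy^{-1}$,
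which determines the coset $yQ^C$. So every fibre has at most $\abs{Q^C}$
elements, and by counting it has exactly that many. Hence the trace of $s$ on
$\Hom_Q(\ti\xi,\ti\theta)$ equals
\[
\frac1{\abs{Q}}\sum_{z\in Qs}\tr\ti\theta(z)\,\overline{\tr\ti\xi(z)}
=\frac1{\abs{Q^C}}\sum_{x\in Q^C}\tr\ti\theta(xs)\,\overline{\tr\ti\xi(xs)}
=\pm\bigl\langle\theta_C|_{Q^C},\xi_C\bigr\rangle.
\]
As $\Hom_Q(\ti\xi,\ti\theta)$ is a line, this trace is nonzero.
\end{proof}

\section{Base change maps}\label{s:base}

\subsection{Construction}
Let $n=[k':k]$. A basis of $k'$ over $k$ embeds $k'$ in $M_n(k)$, and hence
$A'$ in $M_n(k)\otimes_kA=M_n(A)$. The cyclic group $k'^\times$, whose order
is prime to $p$, then acts on $G_n$ by conjugation. Since $k'$ is its own
centralizer in $M_n(k)$, the fixed subgroup is $G'$. By Proposition
\ref{p:invariance} we may define
\begin{equation}\label{e:def}
T_k^{k'}(\rho)=S_n(\rho)_{k'^\times}\in\widehat{G'}\qquad(\rho\in\Gh).
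\end{equation}
We write $\rho^f=\rho\circ f^{-1}$ for the transport of $\rho$ along an
isomorphism $f$. Here is the precise form of the theorem of the introduction.

\begin{thm}\label{t:main}
\begin{enumerate}[(1)]
\item The map $T_k^{k'}$ is injective and does not depend on the basis.
\item It commutes with isomorphisms of $k$-algebras, and with $\Fr_q$ if
$A=k\otimes_{\bF_q}A_0$. Its values are $\Gal(k'/k)$-invariant.
\item We have $T_k^{k''}=T_{k'}^{k''}\circ T_k^{k'}$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{t:main}}
(1) Both $S_n$ and the Glauberman correspondence are injective. A change of
basis conjugates the embeddings of $k'$ and $G'$ by an element of $GL_n(k)$,
and this element fixes $S_n(\rho)$ by Proposition \ref{p:invariance}.

\medbreak

(2) Let $\sigma$ be an automorphism of $k'$; it preserves $k$. Let
$f:A\to A_1$ be a $\sigma$-semilinear isomorphism of $k$-algebras. Applied
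entrywise, $f$ gives an isomorphism $1+M_n(A)\to1+M_n(A_1)$ that takes
$S_n(\rho)$ to $S_n(\rho^f)$. By (1), we may use a basis $(b_i)$ of $k'$ for
$A$ and the basis $(\sigma b_i)$ for $A_1$. Our isomorphism then takes the
action of $t\in k'^\times$ to that of $\sigma(t)$, and it restricts to
$\sigma\otimes f$ on $G'$. Therefore
\[
T_k^{k'}(\rho^f)=T_k^{k'}(\rho)^{\sigma\otimes f}.
\]
The three assertions follow by taking, in turn, $\sigma=\id$; then
$\sigma=\Fr_q$ and $f=\Fr_q\otimes\id_{A_0}$; and finally
$\sigma\in\Gal(k'/k)$ and $f=\id$.

\medbreak

(3) Put $m=[k'':k']$ and $\rho'=T_k^{k'}(\rho)$. Choose bases of $k''$ over
$k'$ and of $k'$ over $k$. Their product gives the embedding
$k''\subseteq M_m(k')\subseteq M_m(M_n(k))$. The subgroup $k'^\times$ of
$k''^\times$ acts on $G_{mn}=(G_n)_m$ block by block. Its fixed subgroup is
$(G')_m$, and its fixed points in the subgroups $B^\pm$ of $(G_n)_m$ are the
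subgroups $B^\pm$ of $(G')_m$.

The representation $S_{mn}(\rho)=S_m(S_n(\rho))$ contains each of
$(S_n(\rho)^{\boxtimes m})^\pm$ with multiplicity one, and the Glauberman
correspondents of these for $k'^\times$ are $(\rho'^{\,\boxtimes m})^\pm$. By
Lemma \ref{l:one}, $S_{mn}(\rho)_{k'^\times}$ lies over both of the latter, so
it equals $S_m(\rho')$. Now Theorem \ref{t:glauberman}(2) gives
\[
T_k^{k''}(\rho)=\bigl(S_{mn}(\rho)_{k'^\times}\bigr)_{k''^\times}
=S_m(\rho')_{k''^\times}=T_{k'}^{k''}(\rho').
\]
This proves Theorem \ref{t:main}, and with it the theorem of the
introduction. \qed

\section{Further properties of the base change maps}\label{s:further}

\subsection{Statement}
We recall some terms from \cite{B1}. The \emph{functional dimension} of
$\rho\in\Gh$ is $\fdim(\rho)=\log_{\abs{k}}\dim\rho$, and $\rho$ is
\emph{strongly Heisenberg} if $1+A^2$ acts by scalars. A \emph{reduction step}
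picks an irreducible constituent $\psi$ of $\rho|_{1+A^2}$, with stabilizer
$G^\psi$, and replaces $\rho$ by its Clifford correspondent, the unique
constituent of $\rho|_{G^\psi}$ lying over $\psi$. The number of steps needed
to reach a strongly Heisenberg representation is denoted by $\sh(\rho)$.

In this section $T=T_k^{k'}$, and $H=1+J$ for a subspace
$A^2\subseteq J\subseteq A$. Thus $H$ is normal in $G$, and $G/H$ is the
additive group $A/J$. Together with Theorem \ref{t:main}, the next result
covers all the assertions of \cite[Theorem 6.1]{B1}.

\begin{thm}\label{t:further}
Let $\rho\in\Gh$ and $\psi\in\widehat{H}$.
\begin{enumerate}[(1)]
\item If $\rho$ lies over $\psi$, then $T(\rho)$ lies over $T(\psi)$.
\item The stabilizer of $T(\psi)$ in $G'$ is $(G^\psi)'$.
\item We have $\fdim(T(\rho))=\fdim(\rho)$.
\item The map $T$ commutes with reduction steps, and $\sh(T(\rho))=\sh(\rho)$.
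\end{enumerate}
\end{thm}

\subsection{Stabilizers and extensions}
The following facts are known consequences of Isaacs' theorem on character
degrees \cite{I2}; compare \cite[Lemma 3.2]{B1}. We derive them directly from
Proposition \ref{p:invariance}.

\begin{lem}\label{l:clifford}
For $\psi\in\widehat{H}$, the stabilizer $G^\psi$ is an algebra subgroup of
$G$. If $\dim_kA/J=1$ and $G^\psi=G$, then $\psi$ extends to $G$.
\end{lem}

\begin{proof}
Let $X\subseteq G/H=A/J$ and $Y\subseteq G_2/H_2=M_2(A/J)$ be the stabilizers
of $\psi$ and of $\theta=S_2(\psi)$. They are additive subgroups, and $Y$ is
$GL_2(k)$-stable by Proposition \ref{p:invariance}. For $g,h\in G$,
conjugation by $\diag(g,h)$ takes $\theta$ to $L(\psi^g\boxtimes\psi^h)$.
Since $L$ is injective, $\diag(x,y)\in Y$ if and only if $x,y\in X$.

Fix $x\in X$ and $\la\in k$, and write $E_{ij}$ for the matrix units. The
additive group $\{E\in M_2(k)\mid Ex\in Y\}$ contains the conjugates of
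$E_{11}$, that is, all matrices of trace $1$ and determinant $0$. So it
contains $\la E_{12}=(E_{11}+\la E_{12})-E_{11}$, and likewise every multiple
of $E_{21}$. It also contains $\smat{\la}{\la}{1-\la}{1-\la}$, and hence
$\diag(\la,1-\la)$. Thus $\la x\in X$, which proves the first assertion.

Now let $X=A/J$ be a line, which we identify with $k$. By the above,
$Y=M_2(k)$. For $g\in G$, choose an operator $\psi_g$ with
$\psi_g\psi(z)\psi_g^{-1}=\psi(gzg^{-1})$ for all $z\in H$; it is unique up to
a scalar. The formula
\[
\psi_g\psi_h\psi_g^{-1}\psi_h^{-1}=c(g,h)\,\psi(ghg^{-1}h^{-1})
\]
defines an alternating bicharacter $c$ on $G/H=k$. It is the commutator form
of the usual obstruction in $H^2(G/H,\bC^\times)$ to extending $\psi$
\cite[Chapter 11]{I1}. As $G/H$ is abelian, $\psi$ extends if $c=1$.

In the same way $\theta$ defines a bicharacter $\omega$ on $M_2(k)$, and
$\omega$ is $GL_2(k)$-invariant because $\theta$ is. If $b\in G_2$ is upper
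triangular, the operator $\theta_b$ preserves the unique copy of
$(\psi\boxtimes\psi)^+$ in $\theta$, and by Schur's lemma it acts there as a
multiple of $\psi_{b_{11}}\otimes\psi_{b_{22}}$. Therefore
\[
\omega(E,F)=c(E_1,F_1)\,c(E_2,F_2)
\]
for upper triangular $E,F\in M_2(k)$ with diagonals $(E_1,E_2)$ and
$(F_1,F_2)$. Conjugation by $1+\la E_{12}$ sends $xE_{11}$ to
$xE_{11}-\la xE_{12}$, and $E_{21}$ to $E_{21}+\smat{\la}{-\la^2}{0}{-\la}$.
Hence
\[
\omega(xE_{11},E_{21})=\omega(xE_{11}-\la xE_{12},E_{21})\,c(x,\la).
\]
So $c(x,\la)=\phi(\la x)$ for the additive character
$\phi(t)=\omega(tE_{12},E_{21})$ of $k$. But $\phi(x^2)=c(x,x)=1$, and every
element of a finite field is a sum of two squares. Thus $\phi=1$ and $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:further}}
(1) The restriction of $\rho^{\boxtimes n}$ has $\psi^{\boxtimes n}$ as a
direct summand. Compose the maps $\iota$ and $\pi$ for $S_n(\rho)$ with the
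inclusion of this summand and the projection onto it. Lemma \ref{l:weight}(2),
applied to $H_n$, shows that $S_n(\rho)$ lies over $S_n(\psi)$. Now apply
Theorem \ref{t:glauberman}(3).

\medbreak

(2) The stabilizer of $T(\psi)$ is an algebra subgroup of $G'$ by Lemma
\ref{l:clifford}, and it is Galois stable. So it equals $K'$, where $K$ is its
intersection with $G$. For $g\in G$ we have $T(\psi)^g=T(\psi^g)$ by Theorem
\ref{t:main}(2). Since $T$ is injective, $K=G^\psi$.

\medbreak

(3) We use induction on $\dim A$, the case $A=0$ being trivial. Take $J$ of
codimension one, and let $\rho$ lie over $\psi$, so that $T(\rho)$ lies over
$T(\psi)$. By Lemma \ref{l:clifford}, $G^\psi$ is $H$ or $G$. In the first
case, (2) and Clifford's theorem show that $\rho$ and $T(\rho)$ are induced
from $\psi$ and $T(\psi)$, and both functional dimensions increase by one. In
the second case $\psi$ and $T(\psi)$ extend, by (2) and Lemma
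\ref{l:clifford}. As $G/H$ and $G'/H'$ are abelian, $\rho$ and $T(\rho)$ are
then extensions, and neither functional dimension changes.

\medbreak

(4) Take $J=A^2$, so that $J'=A'^2$, and let $\rho$ lie over $\psi$. Then
$\rho$ is strongly Heisenberg if and only if $\dim\psi=1$ and $G^\psi=G$. By
(1)--(3), this holds if and only if $T(\rho)$ is strongly Heisenberg. Let
$\rho_1$ be the Clifford correspondent of $\rho$ over $\psi$. By (2),
$T(\rho_1)$ is a representation of the stabilizer of $T(\psi)$. By (1), it
occurs in $T(\rho)$ and lies over $T(\psi)$. So it is the Clifford
correspondent of $T(\rho)$, and iterating gives the equality of the values of
$\sh$. \qed

\subsection{Two remarks}
Neither remark is used above. First, our maps coincide with those of
\cite{B1}. Let $R=k\oplus A$ be the algebra $A$ with a unit adjoined, and let
$\det:G_n\to G^{ab}$ come from $GL_n(R)\to K_1(R)=k^\times\times G^{ab}$. If
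$\dim\rho=1$, then $\rho\circ\det$ lies over $(\rho^{\boxtimes n})^\pm$, so it
is $S_n(\rho)$. Its Glauberman correspondent is its restriction to $G'$, which
is the definition in \cite{B1}. If $\dim\rho>1$, then $\rho$ is induced from a
proper algebra subgroup \cite{H}, so $\rho=\Ind_H^G\psi$ with $J$ of
codimension one. Parts (1) and (3) of Theorem \ref{t:further} hold for both
constructions and force $T(\rho)=\Ind_{H'}^{G'}T(\psi)$. The two constructions
therefore agree by induction on $\dim A$.

Second, $T$ is onto the Galois invariant part of $\widehat{G'}$. This was left
open in \cite{B1}, but it follows from injectivity by a standard count. Over
$\overline{k}$, centralizers in an algebra group are affine spaces, hence
connected. By Lang's theorem, both the conjugacy classes of $G$ and the Galois
stable conjugacy classes of $G'$ are then in bijection with the Frobenius
stable geometric classes. By Brauer's permutation lemma, $G'$ has exactly
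$\abs{\Gh}$ Galois invariant irreducible representations.

\end{document}
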